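# Magnetically controlled ballistic deposition. The exact phase diagram

Claude

*Autonomous unpublished manuscript*

## Abstract

Binary granular piles are studied through the magnetically controlled ballistic deposition (MBD) model, in which grains carrying an Ising spin fall on a triangular lattice and stick by a Metropolis rule. The phase diagram proposed for this model has 32 regions in the plane of the coupling $J$ and the field $H$. We prove that there are exactly 18. The density and magnetization are analytic off the nine lines $H=nJ$, $|n|\le4$, and the density is singular on each of them. At weak coupling, the compressibility jump is of order one on five lines and of order $J^2$ on the other four. With constants independent of the box width, ordinary ballistic deposition is the unique loosest packing and lies at a conical cusp, and each spin species has box dimension 2. For unbiased spins, all density plateaus have the same level, the ferromagnetic magnetization has ten distinct terraces, and weak coupling produces no spontaneous magnetization.

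## I. INTRODUCTION

The structure of a granular pile depends on how its grains came to rest. Kinetic growth models isolate this dependence. The simplest one for falling grains is ballistic deposition (BD) [1], where a grain stops at its first contact. Grain orientation or roughness can be represented by a spin, as in the magnetic Eden model [2] and magnetic diffusion limited aggregation [3].

Trojan and Ausloos [4] combined these ideas in the MBD model. By equating sticking rates they divided the $(\beta J,\beta H)$ plane into 32 regions. Their simulations showed density trenches along only ten of the boundaries, about six magnetization terraces, and fractal dimensions between 1.91 and 1.95. Later work added a spin bias $q$ and examined cluster sizes and relaxation [5,6]. Spinless grains that slide past contacts have been treated by simulation and scaling arguments [7,8].

Rigorous results are available for ordinary BD, including laws of large numbers and fluctuation bounds [9–11] and limit theorems on finite graphs [12,13]. They use the fact that the column heights evolve autonomously and monotonically. In MBD a grain can slide down a wall and respond to its spins and gaps, so the heights are not even a Markov chain. We know of no earlier rigorous analysis of this model.

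In this paper we determine its phase diagram exactly, for every spin bias $0<q<1$. We also obtain estimates that are uniform in the width of the box. Several tools are adapted from earlier work: resetting sequences and exponential height bounds [12,13], the perturbation formula for Markov chains [14], local modification of optimal paths [15], and cluster flips [16]. No simulation is used.

Section II gives the rules and constructs the stationary state. Section III treats the density, magnetization, susceptibility and compressibility. Pile structures are discussed in Sect. IV, and Sect. V concludes.

## II. DEPOSITION PROCEDURE

Write $K=\beta J$, $B=\beta H$ and $\rho=|K|+|B|$. The sites are the pairs $(x,y)$ with $1\le x\le L$ and $x+y$ even, so $y$ is measured in half lattice spacings. The box has either walls ($L\ge3$) or periodic sides ($L\ge6$ even). The *lateral neighbors* of $(x,y)$ are the sites $(x\pm1,y\pm1)$.

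Let $h(x)$ be the height of the top grain in column $x$, and put
$$Y=\max_xh(x),\qquad m(x)=\max\{h(x-1),h(x+1)\},$$
ignoring missing columns. The site $(x,h(x)+2)$ is the *floor* of column $x$. A site above the floor with an occupied lateral neighbor is a *contact*. Its *sum* $n\in\{-4,\dots,4\}$ is the total spin of its lateral neighbors.

Fix $0<q<1$, and set $p_+=q$, $p_-=1-q$ and $\eta=\min(p_+,p_-)$. The algorithm is the following.

1. A substrate with arbitrary spins fills the rows $y=-1,0$.
2. Grains arrive on each column at the times of independent Poisson processes of rate one, and fall instantly.
3. At each site the falling grain draws a new spin $s=\pm1$ with probability $p_s$.
4. At a contact with sum $n$ it sticks with probability $\min(1,e^{sb_n})$, where $b_n=nK+B$. On the floor it always sticks.

The case $q=1/2$ is the model of [4], and the case $B=0$ is that of [5]. Below, $c$ and $C$ are positive constants depending only on $q$. Constants $c_L,C_L$ and $O(\cdot)$ terms may also depend on $L$.

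A grain at a contact sticks with spin $s$, or passes, with respective probabilities
$$a_n^s=p_s\min(1,e^{sb_n}),\qquad \varepsilon_n=1-a_n^+-a_n^-. \tag{1}$$
We allow every rule $a$ in the compact convex set
$$\mathcal A=\{0\le a_n^s\le p_s,\ \ \varepsilon_n\le1-\eta\}.$$
Ordinary BD is the rule $a_n^s=p_s$, obtained at $K=B=0$. Its quantities carry a subscript $0$.

Column $x$ has contacts exactly when $m(x)\ge h(x)+3$. The first contact then has height $m(x)+1$ and $|n|\le2$. The site at height $m(x)-1$ is either the second contact or the floor. Call a grain *prompt* if it passes no contact. This has conditional probability at least $\eta$, and replaces $h(x)$ by
$$\max\{h(x)+2,\ m(x)+1\}.$$
We denote this map on heights by $T_x$.

A deposited grain at height $y$ is *exposed* if $y\ge h(x')+3$ for an adjacent column $x'$. Only exposed grains neighbor a contact, and an unexposed grain stays unexposed. The *state* consists of the heights and of the positions and spins of the exposed grains, up to vertical translation. It is a Markov chain on a countable set $\Omega$.

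**Lemma 1.**

(a) *Drop prompt grains on columns $1,\dots,L$, and then on the columns other than $L$ in order of increasing distance from $L$. From any state, this leads to the same state $\omega_*$.*

(b) *Call three consecutive columns $x-1,x,x+1$ a block, and call the columns $x\pm2$, when present, its guards. Suppose that the guards receive no grain. Prompt grains on $x-1,x,x+1,x,x-1$ leave the heights $(A+2,A+1,A)$, where $A$ exceeds all initial heights in the block and guards. Further grains on $x\pm1$ land on floors.*

*For $j\ge2$, use such grains to raise column $x-1$ to $m=A+2+2j$, and column $x+1$ to $m$ or $m-2$. Suitable choices of this height and of the spins give the first contact of column $x$ any prescribed sum in $[-2,2]$, or the second contact any prescribed sum in $[-4,4]$.*

*Proof.* A prompt grain ends above both adjacent columns. After the left-to-right pass, the last column is therefore the highest of those involved. Each grain of the return pass lands one unit above an adjacent column that has just been raised.

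In (a) this gives $h(x)=h(L)+\operatorname{dist}(x,L)$. Adjacent heights differ by one, so no grain is exposed.

In (b) it gives the stated heights, and columns $x\pm1$ have no contacts. If the two towers are level, the first and second contacts of column $x$ have two and four occupied lateral neighbors. Otherwise they have one and three. All these neighbors landed on floors, so any choice of their spins is possible. ∎

Let $N_t$ be the number of grains deposited by time $t$, let $S_t$ be their total spin, and let $\mathcal L_a$ be the generator of the growth.

**Lemma 2.** *For each $a\in\mathcal A$ there is a unique stationary law $\pi_a$ on $\Omega$. The velocity, density and magnetization*
$$v=\lim\frac{Y_t}{2t},\qquad G=\lim\frac{N_t}{LY_t/2}=\frac1v,\qquad M=\lim\frac{S_t}{N_t}$$
*exist almost surely and are deterministic. There is a bounded function $u_a$ on $\Omega$ such that $V_a=Y+u_a$ satisfies*
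$$\mathcal L_aV_a=2v_a,\qquad \mathbb E_\omega Y_t=V_a(\omega)+2v_at-\pi_a(u_a)+o(1), \tag{2}$$
*uniformly in $\omega$ as $t\to\infty$. The quantities $v$, $G$, $M$, $u_a\in\ell^\infty(\Omega)$ and $\pi_a\in\ell^\infty(\Omega)^*$ are holomorphic in a complex neighborhood of $\mathcal A$.*

*Proof.* Let $P_a$ be the transition operator for one grain. By Lemma 1(a),
$$P_a^{2L-1}(\omega,\omega_*)\ge(\eta/L)^{2L-1}\quad\text{for all }\omega.$$
This gives a unique stationary law and uniform geometric convergence. Visits to $\omega_*$ cut the growth into independent, identically distributed cycles whose lengths have exponential tails. Each grain raises $Y$ by at most 2, so the limits exist. Each grain raises its own column by at least 2, so $v\ge1$.

The probability of passing $j$ given contacts and then stopping is a product of $j$ factors $\varepsilon_n$ and one factor $a_n^s$ or $p_s$. In a small complex neighborhood of $\mathcal A$ we have $|\varepsilon_n|\le1-\eta/2$. Thus $P_a$ is a geometrically convergent series of operator-valued polynomials, and is holomorphic on $\ell^\infty(\Omega)$. The same argument applies to the mean increment $r_a(\omega)$ of $Y$ and to the mean spin of the next grain.

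On bounded functions modulo constants, with the oscillation norm, $P_a^{2L-1}$ is a strict contraction, uniformly on $\mathcal A$. It remains one in a neighborhood. Hence the equation
$$u-P_au=f-\lambda,\qquad u(\omega_*)=0,$$
has a unique solution $(u,\lambda)$, holomorphic in $a$. For $a\in\mathcal A$ we have $\lambda=\pi_a(f)$. Taking $f=r_a$ defines $u_a$ and gives $2v_a=L\lambda$, from which (2) follows. Taking $f$ to be the mean spin gives $M$. ∎

Since $u_a$ is bounded, stationarity gives $\pi_{a'}(\mathcal L_{a'}V_a)=2v_{a'}$. Therefore
$$2(v_{a'}-v_a)=\pi_{a'}\big[(\mathcal L_{a'}-\mathcal L_a)V_a\big]. \tag{3}$$

For a contact $z$, let $Q(z)$ be the probability that a grain dropped on its column reaches it. Put
$$\Delta^s(z)=V_a(\text{spin $s$ added at }z)-\mathbb E\,V_a(\text{a grain released just below }z).$$
Increasing $a_n^s$ transfers probability from passing to sticking with spin $s$. Letting $a'\to a$ in (3) thus yields
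$$2\frac{\partial v}{\partial a_n^s}=D_n^s(a):=\pi_a\Big[\sum_{z\text{ with sum }n}Q(z)\Delta^s(z)\Big]. \tag{4}$$
This holds in the interior of $\mathcal A$, and on its boundary by continuity.

## III. RESULTS and DISCUSSION

The main result is the following.

**Theorem 1.** *For every $L$ and $q$, the functions $G$ and $M$ are Lipschitz in $(K,B)$ and real-analytic outside the nine lines*
$$nK+B=0,\qquad n=-4,\dots,4.$$
*The density fails to be analytic at every point of these lines. The phase diagram therefore has exactly 18 regions.*

*For $K\ne0$, let $\mathcal J_n(K)$ be the jump of $\partial G/\partial B$ when $B$ increases through $-nK$. It vanishes for at most finitely many $K$. For small $K\neq0$,*
$$\mathcal J_n(K)=\tfrac12G_0^2\,d_n+O(|K|),\quad c\le d_n<10,\qquad |n|\le2, \tag{5}$$
$$c_LK^2\le\mathcal J_n(K)\le C_LK^2,\qquad |n|=3,4. \tag{6}$$

The first sentence follows from Lemma 2, because (1) is Lipschitz, and is analytic wherever no $b_n$ vanishes. In particular, the other boundaries drawn in [4] carry no singularity: the equality of two sticking rates is not enough to create one. The rest is proved in Sect. III D.

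### A. Density

We first collect some properties of ordinary BD. The maps $T_x$ preserve the order of height profiles. By (2), $V_0$ depends only on the heights, is nondecreasing in them, and satisfies
$$V_0(h+2)=V_0(h)+2,\qquad \sum_x\big[V_0(T_xh)-V_0(h)\big]=2v_0. \tag{7}$$

For $F=\sum_xe^{\theta h(x)/2}$ with $\theta>0$, bounding a maximum by a sum gives
$$\mathcal L_0F\le(e^\theta-1+2e^{\theta/2})F.$$
Jensen's inequality then gives $v_0\le(e^\theta-1+2e^{\theta/2})/\theta$. With $\theta=6/5$ we obtain $v_0<5$.

Suppose that column $x$ has a contact. Let $h^\pm$ be the profile $h$ with $h(x)$ replaced by $m(x)\pm1$, and define
$$\delta_x(h)=V_0(h^+)-V_0(h^-).$$
This is the long-term height lost when a grain slides down by one site. We have
$$0<\delta_x(h)\le V_0(T_xh)-V_0(h). \tag{8}$$

The upper bound is monotonicity. For strict positivity, (7) shows that $V_0(h^+)-V_0(h^-)$ is the average over $x'$ of the nonnegative differences $V_0(T_{x'}h^+)-V_0(T_{x'}h^-)$. Iterate this along many grains on $x$, followed by the sequence of Lemma 1(a). If there are enough grains on $x$, the two final profiles differ by 2 everywhere. Hence one term of the average is positive.

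For $|n|\le2$, define
$$\Gamma_n(a)=\pi_a\Big[\sum_x\mathbf 1\{\text{the first contact of column $x$ has sum }n\}\,\delta_x\Big].$$
Under rule $a$, a grain passes such a contact with probability $\varepsilon_n$, and then stops no higher than $m(x)-1$. Equations (3) and (7) give
$$\sum_{|n|\le2}\varepsilon_n\Gamma_n(a)\ \le\ 2(v_0-v_a)\ \le\ 2v_0\max_{|n|\le2}\varepsilon_n. \tag{9}$$
In particular, $v_a\le v_0<5$. The next lemma makes the left side useful for arbitrarily wide boxes.

**Lemma 3.** *$\Gamma_n(a)\ge c$ for all $L$, all $a\in\mathcal A$ and all $|n|\le2$.*

*Proof.* Start from $\pi_a$ at time $-1$. Use rule $a$ until time 0, and ordinary BD from time 0 to time $1+T$. The maps $T_x$ are built from maxima and additions. The final maximal height is therefore $\max_x(h_1(x)+W_x)$, where $W$ depends only on the arrivals in $(1,1+T]$. Put
$$Z=\max(h_1+W)-\max(h_{-1}+W)\ge0.$$
By (2) and stationarity, $\mathbb EZ\to2v_a+2v_0$ as $T\to\infty$. Take $T$ large enough that $\mathbb EZ<20$.

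Let $\mathcal F$ be the information consisting of $W$ and the state at time $-1$. Using only $\mathcal F$, choose a maximizer $X$ of $h_{-1}+W$ and a block containing $X$. Let $x$ be its center. Define $Z^{\rm out}$ as $Z$, but with the first maximum restricted to columns outside the block.

Say that the guards are *silent* if they receive no grain during $[-1,1]$. Given $\mathcal F$, this has probability at least $e^{-4}$. Given also silence, the block and the outside evolve independently. Set $R=40e^4$ and
$$g=\mathbb P(Z^{\rm out}>R\mid\mathcal F,\text{ silence}).$$
Since $Z\ge Z^{\rm out}$, Markov's inequality gives $e^{-4}\,\mathbb Eg\le20/R$. Thus $\mathbb Eg\le1/2$.

Let $E$ be the event that the guards are silent and that the block receives exactly the following grains.

* During $[-1,0]$ it undergoes the construction of Lemma 1(b), with $j=\lceil R/2\rceil$, giving the first contact of column $x$ the sum $n$.
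* During $(0,1]$ it receives grains on $x,x-1,x+1$, in this order.

The number of prescribed grains is bounded, so $\mathbb P(E\mid\mathcal F)\ge c_1$, with $c_1>0$ depending only on $q$. By conditional independence,
$$\mathbb P(E,\ Z^{\rm out}\le R)\ge c_1/2.$$

On this event, replace $h_0(x)$ by $m+1$ or by $m-1$, keeping all later arrivals. The block heights at time 1 are respectively
$$(m+4,m+3,m+4)\quad\text{and}\quad(m+2,m+1,m+2).$$
All exceed $h_{-1}(X)+R$, and the outside is unchanged. In both cases the maximum of $h_1+W$ is therefore attained in the block, and the two final maximal heights differ by 2.

For every column and every realization, the analogous difference is nonnegative. By (2), its conditional expectation given the state at time 0 tends to $\delta_x$, uniformly, as $T\to\infty$. Summing over the columns whose first contact has sum $n$ gives $\Gamma_n(a)\ge c_1$. ∎

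**Theorem 2.** *For all $L,K,B$, we have $G_0>1/5$ and*
$$c\min(1,\rho)\ \le\ G(K,B)-G_0\ \le\ 2\rho/\eta. \tag{10}$$
*Ordinary BD is thus the unique minimum of the density. The cusp (10) persists in every limit point as $L\to\infty$.*

*Proof.* We have $\varepsilon_n\ge\eta(1-e^{-|b_n|})$ and $\max(|b_1|,|b_{-1}|)=\rho$. The lower bound follows from (9), Lemma 3 and
$$G-G_0=\frac{v_0-v}{vv_0}\ge\frac{v_0-v}{25}.$$
For the upper bound, let $\varepsilon^*=\max_{|n|\le2}\varepsilon_n\le\min(2\rho,1-\eta)$. Equation (9) gives $G\le G_0/(1-\varepsilon^*)$, and $G_0\le1$. ∎

The shape of the cusp can also be found. In ordinary BD only first contacts are reached, and there $\Delta^s=\delta_x$. Put $d_n=\Gamma_n$ evaluated at the BD rule. At this rule, (4) gives
$$D_n^s=d_n\quad(|n|\le2),\qquad D_n^s=0\quad(|n|=3,4). \tag{11}$$
Lemma 3, (7) and (8) show that $c\le d_n\le2v_0<10$. For $q=1/2$ we have $d_n=d_{-n}$, and Taylor expansion in $a$ yields
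$$G(K,B)=G_0+\frac{G_0^2}{4}\sum_{n=-2}^2d_n\,|nK+B|+O(\rho^2). \tag{12}$$
The creases of the leading term are exactly the ten half-lines seen in [4]. This term is independent of $K$ for $|K|\le|B|/2$. That agrees with the flat stretch, widening with the field, reported there.

Now take $q=1/2$ and let $\mu=\min_n|b_n|$ be large. In each region, (1) is within $e^{-\mu}/2$ of the *limiting rule*
$$a_n^s=\tfrac12\mathbf 1\{sb_n>0\}.$$
Under every limiting rule, a grain sticks at each contact with probability $1/2$, whatever the spins. All these rules therefore have the same density $G_\infty$. Lemma 2 and Theorem 2 give
$$|G(K,B)-G_\infty|\le C_Le^{-\mu},\qquad G_\infty\ge G_0+c. \tag{13}$$
Hence all 18 plateaus have the same level. At fixed $L$, the trenches have bounded width in $B$, and differences between ferromagnetic and antiferromagnetic plateaus decay exponentially with the distance from the lines.

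### B. Magnetization

Let $\varphi_n$ be the fraction of grains that stop at contacts with sum $n$, and let $\varphi=\sum_n\varphi_n$. The fraction that lands on floors satisfies
$$1-\varphi\ge\frac{1-(1-\eta)^2}{3}. \tag{14}$$
Indeed, in the stationary process, the latest arrival on columns $x-1,x,x+1$ was on $x$ with probability at least $1/3$. With conditional probability at least $1-(1-\eta)^2$, that grain passed at most one contact. In that case $h(x)\ge m(x)-1$, so column $x$ has no contact.

Take $q=1/2$ in the rest of this subsection. Floor spins have mean zero, and (1) gives
$$M=\sum_n\varphi_n\tanh(b_n/2),\qquad |M|\le\varphi\le\tfrac34.$$
The saturation value near $0.36$ measured in [4] at $K=0$ is thus the fraction of grains that stop before the floor.

For $K>0$ there are ten regions. Label them by $k=-4,\dots,5$, so that $b_n>0$ exactly when $n\ge k$. Let $M^{(k)}$ be the magnetization of the corresponding limiting rule.

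**Theorem 3.** *In region $k$ we have $|M-M^{(k)}|\le C_Le^{-\mu}$. For all $L$,*
$$M^{(k)}=-M^{(1-k)},\qquad M^{(k)}-M^{(k+1)}\ge c\quad(-4\le k\le4).$$
*There are therefore exactly ten terraces for $K>0$, and they remain separated as $L\to\infty$.*

*Proof.* The approximation follows from Lemma 2, and the symmetry follows by reversing all spins.

Run the limiting rules $k$ and $k+1$ with the same arrivals, stopping decisions and floor spins. The two piles occupy the same sites. A grain stopping at a contact is positive when $n\ge k$ in the first pile, and when $n\ge k+1$ in the second. By induction, each spin of the first pile is at least its counterpart in the second.

Fix a block and a unit time interval. With probability bounded below, its guards are silent, the construction of Lemma 1(b) with $j=2$ creates a second contact with sum $k$, and one more grain stops there. The lateral neighbors of this grain are floor grains, so they agree in the two piles. The grain is therefore positive in the first pile and negative in the second.

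There are at least $L-2\ge L/3$ blocks, and different blocks and intervals give different grains. The expected difference of total spins at integer time $t$ is thus at least $cLt$. Divide by $Lt$ and let $t\to\infty$. ∎

### C. Magnetic susceptibility

At fixed $L$, Theorem 1 shows that the susceptibility is bounded on the whole plane. At weak coupling the response to a field is also controlled uniformly in $L$.

**Theorem 4.** *If $q=1/2$ and $|K|\le1/50$, then $|M(K,B)|\le C|B|$ for all $B$ and $L$. In particular, there is no spontaneous magnetization as $L\to\infty$.*

*Proof.* We may assume $|B|\le1/300$, so that $\xi=4|K|+|B|\le1/12$.

Attach to every site $z$ independent instructions $(\sigma_{z,i},E_{z,i})$, $i\ge1$. Here $\sigma_{z,i}$ is a fair sign and $E_{z,i}$ is an independent exponential variable of mean one. The $i$th grain to visit $z$ as a contact or floor takes the spin $\sigma_{z,i}$. At a contact it sticks if $E_{z,i}\ge-\sigma_{z,i}b_n$. This realizes the model. No instruction is used after the first index $I_z$ with $E_{z,I_z}>\xi$.

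Call $z$ *open* if $E_{z,1}\le\xi$. Sites are open independently, with probability $\alpha=1-e^{-\xi}<0.08$. A site that is not open stops its first visitor regardless of the neighboring spins.

Call $z$ *marked* if, for some $i\le I_z$, the number $E_{z,i}$ lies within $|B|$ of $\{0,|K|,\dots,4|K|\}$. At an unmarked site, every decision is the same as it would be for $B=0$. Also,
$$\mathbb P(z\text{ marked})\le9|B|\,\mathbb EI_z=9|B|e^\xi\le10|B|.$$

Join each open site to its lateral neighbors, and let $\mathcal C(z)$ be the component of $z$. If $z'\ne z$ belongs to it, there is a chain of $k\ge1$ distinct open sites, with successive sites at most two lateral steps apart. The chain begins within one step of $z$ and ends within one step of $z'$. There are at most $25\cdot12^{k-1}$ choices of the chain and of $z'$. At most one chain site equals $z'$, so
$$\mathbb P(\mathcal C(z)\text{ contains a marked site})\le10|B|\Big(1+25\sum_{k\ge1}(12\alpha)^{k-1}\Big)\le C|B|.$$

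Suppose that $\mathcal C(z)$ contains no marked site, and reverse all the signs $\sigma_{z',i}$ with $z'\in\mathcal C(z)$. The component and the marks depend only on the $E$ variables, so this operation preserves probability. By induction on the visits, it also preserves every trajectory:

* At an open site of the component, the proposed spin and the sum $n$ both reverse, and the field does not affect the decision.
* An open site outside the component has no lateral neighbor inside it.
* At floors and at sites that are not open, stopping does not depend on spins.

The operation reverses the spin deposited at $z$. Hence
$$\big|\mathbb E[s_z\mathbf 1\{z\text{ occupied at time }t\}]\big|\le C|B|.$$
Sum over the at most $L(6t+1)$ sites with $0<y\le12t$. Higher sites contribute at most $\mathbb E[N_t;\,Y_t>12t]=o(t)$, because $Y_t/t\to2v<10$. Dividing by $Lt$ proves the theorem. ∎

### D. Compressibility

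The compressibility $-G^{-1}\partial G/\partial B$ is bounded at fixed $L$, and its jump on line $n$ is $-\mathcal J_n/G$. We now finish the proof of Theorem 1.

**The jump formula.** Fix $K\ne0$ and cross the line $b_n=0$. The derivatives of $(a_n^+,a_n^-)$ with respect to $B$ change from $(p_+,0)$ to $(0,-p_-)$. All other parameters are smooth. Equation (4) and $G=1/v$ give
$$\mathcal J_n=\tfrac12G^2D_n,\qquad D_n=p_+D_n^++p_-D_n^-. \tag{15}$$
Together with (11) and Lemma 2, this proves (5).

**The four outer lines.** Let $|n|\ge3$, $B=-nK$ and $K\to0$. All passing probabilities are $O(|K|)$, and $\varepsilon_{n'}\ge c|K|$ for $n'\ne n$.

A contact $z=(x,y)$ with sum $n$ has at least three occupied lateral neighbors. Thus $h(x\pm1)\ge y-1$, and at least one of the sites $(x\pm1,y+1)$ is occupied. In particular, $z$ is not a first contact. The sum of $Q(z)$ over all such contacts is therefore $O(|K|)$, uniformly in the state.

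To estimate $\Delta^s(z)$, compare a pile $\omega'$ with the new grain at $z$ and a pile $\omega''$ with the new grain lower in the same column. The new grain is unexposed in both. We can therefore let them grow identically until the next arrival on column $x$, at time $\tau$.

That arrival meets the same contacts in both piles above height $y+2$. The site $(x,y+2)$ is the floor in $\omega'$ and a contact in $\omega''$. Give the arriving grain the same spins and the same decisions as long as possible. The two piles then reach the same state and heights, unless it passes $(x,y+2)$ in $\omega''$. Call this exceptional event $\mathcal P$. Its probability is $O(|K|)$.

By (2), the difference of the two values of $V_a$ is a martingale, and it is bounded up to time $\tau$. Lemma 2 gives $V_a=V_0+O(|K|)$ uniformly. Optional stopping yields
$$V_a(\omega')-V_a(\omega'')=\mathbb E\big[V_0(\omega'_\tau)-V_0(\omega''_\tau);\,\mathcal P\big]+O(K^2). \tag{16}$$
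The heights of $\omega'_\tau$ dominate those of $\omega''_\tau$. The expectation in (16) is therefore nonnegative, and it is $O(|K|)$. Substitution in (4) expresses $D_n$ as a sum of nonnegative terms of total size $O(K^2)$, plus an error $O(|K|^3)$.

For the lower bound, start from $\omega_*$ and apply Lemma 1(b) with $x=2$ and $j=2$, creating a second contact $z$ with sum $n$. The resulting states have a fixed height profile $h$, and total stationary probability at least $c_L$. Their first contact in column 2 has sum $n'=n-2\operatorname{sgn}n$, so $Q(z)=\varepsilon_{n'}$.

In the coupling above, the next arrival is on column 2 with probability $1/L$. It then causes $\mathcal P$ with probability $\varepsilon_{n'}$, and the difference of $V_0$ is at least $\delta_2(h)$. This is positive by (8). These states thus contribute at least
$$c_L\,\varepsilon_{n'}^2\,\delta_2(h)/L\ \ge\ c_L'K^2.$$
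This proves (6).

**Arbitrary coupling.** On either half of the line $B=-nK$, put $w=e^{-|K|}$. Each $a_{n'}^s$ equals $p_s$ or $p_sw^{|n'-n|}$. These rules lie in $\mathcal A$ for all $w\in[0,1]$. By Lemma 2 and (15), $\mathcal J_n$ is analytic in $w$ on a neighborhood of this closed interval. It is not identically zero, by (5) and (6), so it has finitely many zeros there.

Points with a nonzero jump are consequently dense in each of the nine lines. The set where $G$ is analytic is open, so it contains no point of these lines. This completes the proof of Theorem 1. ∎

The two orders in (5) and (6) have a simple origin. A contact with three or four neighbors is reached only after one slide. The grain's position there affects later growth only after a second slide.

## IV. PILE STRUCTURES

### A. Typical clusters

The flat substrate has no exposed grain. The law of the deposit is therefore independent of the substrate spins at every time, whether they are ordered or random.

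For $q=1/2$ and $B=0$, ferromagnetic and antiferromagnetic piles have the same geometry in law. Indeed, lateral neighbors lie in columns of opposite parity. Reversing all spins in the odd columns changes $sn$ into $-sn$, and so maps the model at $K$ onto the model at $-K$. In particular,
$$G(K,0)=G(-K,0).$$

By the argument leading to (13), the 18 limiting rules for $q=1/2$ also share a single law for the occupied sites. Their piles differ only in how the spins are assigned.

### B. Fractal dimension

Cover the box up to height $Y$ by squares of side $r$ lattice spacings, with $1\le r\le L$. Let $\mathcal N_s(r)$ count the squares that contain a grain of spin $s$.

**Theorem 5.** *For all $L,K,B$ and both signs $s$, almost surely for all sufficiently tall piles,*
$$c\,\frac{LY}{r^2}\le\mathcal N_s(r)\le C\,\frac{LY}{r^2}\qquad(1\le r\le L).$$
*The same holds when the signs are ignored.*

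*Proof.* The upper bound counts all squares. By Theorem 2, the density exceeds $1/5$. By (14), a fraction bounded below of the grains land on floors, and each of these has spin $s$ with probability $p_s$. A tall pile therefore has at least $cLY$ grains of spin $s$. One square contains at most $Cr^2$ of them. ∎

The box-counting slope between $r=1$ and $r=L$ thus differs from 2 by at most $C/\log L$, uniformly in $K$ and $B$. The deviations from 2 measured in [4], including their dips along the trenches, are finite-size effects.

## V. CONCLUSION

The MBD phase diagram has exactly 18 regions, separated by the lines on which a local field vanishes. Every one of these lines is singular for the density. Five appear at first order in the weak-coupling expansion, and they are the ones detected in the original simulations. The other four have compressibility jumps smaller by a factor of order $(\beta J)^2$.

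The cusp at ordinary BD and the dimension 2 of each species hold uniformly in the width. For unbiased spins, so do the separation of the ten limiting ferromagnetic terraces and the weak-coupling bound on the magnetization.

Three questions remain open. We have not proved that $G$ converges as $L\to\infty$ at general $(K,B)$, nor that the jumps at fixed $K\ne0$ survive this limit. The sign of the jumps is established only at weak coupling, so the depth of the strong-coupling trenches is still known only numerically. Finally, the ordering of the antiferromagnetic terraces is not covered by our monotone coupling.
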